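\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\grid}{\mathcal{G}}

\title[Expansive Dynamics on Contractible Complexes]
{Expansive Dynamics on Contractible Two-dimensional Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a contractible two-dimensional polyhedron in $\R^3$ that carries a positively expansive, topologically exact map.
The construction uses a universal complex, into which every two-dimensional subcomplex of a cubical grid can be expanded, and an immersion of this universal complex into a contractible one.
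The inverse limit of the map is a two-dimensional continuum of trivial shape with a mixing expansive homeomorphism.
Hence Mouron's theorem, which excludes such continua in dimension one, is sharp.
We then show that, for each $d\geq 2$, every connected polyhedron of dimension at most $d$ has the shape of a continuum of dimension at most $d$ with an expansive homeomorphism.
\end{abstract}

\maketitle

\section{Introduction and Definitions}\label{SEC:intro}

This paper determines the lowest dimension in which expansive dynamics can take place on a contractible polyhedron or on a continuum of trivial shape.
It is an old problem to decide which continua support such dynamics, and there is a series of negative results for homotopically simple spaces.
There is no expansive homeomorphism of the disc \cite{JU} or of a one-dimensional compact ANR \cite{Ka}, and there is no positively expansive map of a compact connected manifold with non-empty boundary \cite{Hi}.
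Mouron \cite{Mo} proved that no tree-like continuum admits an expansive homeomorphism; by \cite{CC}, these are exactly the one-dimensional continua of trivial shape.

These results leave open whether the obstruction persists for two-dimensional spaces that are not manifolds.
We show that it does not, either for positively expansive maps of contractible polyhedra (Theorem \ref{THM:main}) or for expansive homeomorphisms of continua of trivial shape (Corollary \ref{COR:cell-like}).
In fact, from dimension two onward, no polyhedral shape is excluded (Theorem \ref{THM:shapes}).
The dynamical notions are collected in Sections \ref{SEC:expansive} and \ref{SEC:limits}, and the complexes on which we work are introduced in Section \ref{SEC:grid}.

Passing from an expanding map of a complex to its inverse limit is the method of Williams \cite{Wi}, which was applied to tilings in \cite{AP}.
The two geometric ingredients are also classical.
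One is a cubical form of the immersion of a punctured torus in Euclidean space, familiar from \cite{Ki}, and the other is Bing's house with two rooms \cite{Bi}.
We refer to \cite{RS} for piecewise linear topology, to \cite{Ha} for homotopy theory, and to \cite{MS} for shape.

\subsection{Expansive Maps}\label{SEC:expansive}

All maps are continuous and all polyhedra are compact.
A \emph{continuum} is a compact connected metric space with more than one point.

\begin{defn}
A self-map $g$ of a compact metric space $Y$ is \emph{positively expansive} if there is $\epsilon>0$ such that, whenever $x\neq y$, we have $\dist(g^nx,g^ny)>\epsilon$ for some $n\geq 0$.
A homeomorphism is \emph{expansive} if the same holds with $n\in\Z$.
The map $g$ is \emph{expanding} if there is $\epsilon>0$ such that
\[
\dist(gx,gy)\geq 2\dist(x,y)\qquad\text{whenever }\dist(x,y)\leq\epsilon .
\]
\end{defn}

An expanding map is positively expansive.
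The restriction of an expanding map to a closed invariant set is expanding, and so is a finite product of expanding maps, in the maximum metric.

The map $g$ is \emph{topologically exact} if every non-empty open set $U$ satisfies $g^n(U)=Y$ for some $n$.
It is \emph{mixing} if, for all non-empty open sets $U$ and $V$, the set $g^n(U)$ meets $V$ for all large $n$.

\begin{remark}
Expanding maps are not required to be open.
An open, positively expansive self-map of a connected polyhedron is a covering map.
On a simply connected polyhedron it would be a homeomorphism, and a compact metric space with a positively expansive homeomorphism is finite \cite{CK}.
\end{remark}

\subsection{Inverse Limits and Shape}\label{SEC:limits}

For a map $g:Y\to Y$, let
\[
\varprojlim(Y,g)=\{(x_0,x_1,\ldots) : x_i\in Y,\ g(x_{i+1})=x_i\}.
\]
Let $p_i$ be the $i$th coordinate projection, and let $\hat g$ be the homeomorphism $(x_0,x_1,\ldots)\mapsto(gx_0,x_0,x_1,\ldots)$.
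If $Y$ is a connected polyhedron, then $\varprojlim(Y,g)$ is compact and connected, and its dimension is at most $\dim Y$.
The following fact is standard.

\begin{prop}\label{PROP:extension}
If $g$ is positively expansive, then $\hat g$ is expansive.
If $g$ is topologically exact, then $\hat g$ is mixing.
\end{prop}
\begin{proof}
If $x_i\neq y_i$, then $\dist(g^nx_i,g^ny_i)>\epsilon$ for some $n\geq 0$.
These two points are the zeroth coordinates of $\hat g^{\,n-i}x$ and $\hat g^{\,n-i}y$, which proves the first statement.

Any two non-empty open sets contain non-empty sets $p_i^{-1}(U)$ and $p_i^{-1}(V)$, with $U$ and $V$ open and with the same $i$.
If $g$ is exact, then $g$ and $p_i$ are onto, so $p_i\hat g^{\,n}(p_i^{-1}(U))=g^n(U)=Y$ for all large $n$.
This proves the second statement.
\end{proof}

If two inverse sequences of polyhedra are isomorphic in the pro-homotopy category, then their limits have the same shape \cite[Chapter I]{MS}.
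We need only the following case.

\begin{prop}\label{PROP:shape}
Let $Y$ and $Q$ be polyhedra and let $g:Y\to Y$.
Suppose that there are maps $u:Q\to Y$ and $v:Y\to Q$ with $vu\simeq\id_Q$ and $uv\simeq g^m$ for some $m\geq 1$.
Then $\varprojlim(Y,g)$ has the shape of $Q$.
\end{prop}
\begin{proof}
Up to homotopy, the stationary sequences $(Y,g^m)$ and $(Q,\id_Q)$ are both cofinal subsequences of
\[
Y\xleftarrow{\ u\ }Q\xleftarrow{\ v\ }Y\xleftarrow{\ u\ }Q\longleftarrow\cdots,
\]
and $\varprojlim(Y,g^m)$ is homeomorphic to $\varprojlim(Y,g)$.
\end{proof}

In particular, if $Y$ is contractible, then $\varprojlim(Y,g)$ has \emph{trivial shape}, that is, the shape of a point.

\subsection{Grid Complexes}\label{SEC:grid}

Let $\grid$ be the set of points of $\R^3$ with at least one integer coordinate; this is the $2$-skeleton of the tiling by unit cubes.
For a positive integer $r$, a \emph{grid complex of mesh $1/r$} is a finite union of closed squares of $\frac1r\grid$, with its natural cell structure and the Euclidean metric.
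The relative interior of a square or cube $S$ is denoted by $\mathring S$.
An \emph{immersion} is a locally injective, piecewise linear map between polyhedra.

\begin{defn}
The \emph{universal complex} is $K=\grid/\Z^3$, with the metric that it inherits from the flat torus $\R^3/\Z^3$.
If $P$ is a grid complex of mesh $1/r$ and $k$ is a positive multiple of $r$, then $\pi_k:P\to K$ is the map $x\mapsto kx+\Z^3$.
\end{defn}

Thus $K$ is the union of the three tori $K_i=\{x_i=0\}$.
Reading indices modulo $3$, the intersection $K_{i+1}\cap K_{i+2}$ is the $i$th coordinate circle, which we call $a_i$.

Every grid complex maps into $K$ with as much expansion as we wish.
To obtain an expanding self-map, it is therefore enough to find one way back.

\begin{prop}\label{PROP:principle}
Let $P$ be a grid complex of mesh $1/r$, and let $\gamma:K\to P$ be an immersion.
Then $\gamma\circ\pi_k:P\to P$ is expanding for every sufficiently large multiple $k$ of $r$.
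\end{prop}
\begin{proof}
Each point of $K$ has a polyhedral neighbourhood that lifts isometrically to $\R^3$ and on which $\gamma$ is injective.
The inverse of $\gamma$ on the image of this neighbourhood is piecewise linear, and hence Lipschitz.
Taking a Lebesgue number, we find $\mu>0$ and $0<\eta<1/2$ such that $|\gamma s-\gamma t|\geq\mu\dist(s,t)$ whenever $\dist(s,t)\leq\eta$.

If $|x-y|\leq\eta/k$, then $\dist(\pi_kx,\pi_ky)=k|x-y|$, and so
\[
|\gamma\pi_kx-\gamma\pi_ky|\geq\mu k|x-y| .
\]
It suffices to take $k\geq 2/\mu$.
\end{proof}

\section{Building a Contractible Complex}\label{SEC:building}

Our task is now to immerse $K$ in a contractible grid complex.
Let
\[
B=[-3,5]^3,\qquad L=B\cap\grid .
\]
We first immerse $K$ in $L$, which is simply connected but contains a $2$-sphere for each unit cube of $B$.
We then alter $L$ so that these spheres disappear, while $L$ still immerses in the result.

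\subsection{Immersing the Universal Complex}\label{SEC:tori}

Let $\kappa(x,y,z)=(z,x,y)$, and consider the rectangular curves
\begin{align*}
c_1&=\partial\bigl([-2,2]\times\{0\}\times[0,4]\bigr),\\
c_2=\kappa(c_1)&=\partial\bigl([0,4]\times[-2,2]\times\{0\}\bigr),\\
c_3=\kappa(c_2)&=\partial\bigl(\{0\}\times[0,4]\times[-2,2]\bigr).
\end{align*}
Any two of them meet only at the origin, so $\Gamma=c_1\cup c_2\cup c_3$ is a wedge of three circles.
Next let
\[
E=\bigl([-2,5]\times[-3,3]\bigr)\setminus\bigl((2,3)\times(-1,1)\bigr),
\]
which is an annulus, and define three tori in $L$ by
\[
T_3=\partial\bigl(E\times[0,4]\bigr),\qquad T_1=\kappa(T_3),\qquad T_2=\kappa(T_1).
\]

\begin{prop}\label{PROP:alpha}
There is an immersion $\alpha:K\to L$ with $\alpha(0)=0$ that maps each $K_i$ homeomorphically onto $T_i$ and each $a_i$ onto $c_i$.
\end{prop}
\begin{proof}
The curve $c_2$ lies in the interior of the bottom face $E\times\{0\}$ of $T_3$.
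The curve $c_1$ is a component of $T_3\cap\{y=0\}$, and near $c_1$ the torus $T_3$ is the cylinder over $c_1$ in the $y$-direction.
Applying $\kappa$, we see that, for each $i$,
\begin{itemize}
\item near $c_i$, the torus $T_{i+1}$ lies in the plane of $c_i$;
\item near $c_i$, the torus $T_{i+2}$ is the cylinder over $c_i$ perpendicular to that plane.
\end{itemize}
Hence $c_i$ has a neighbourhood $N_i$ in $\R^3$ with
\begin{equation}\label{EQ:transverse}
N_i\cap T_{i+1}\cap T_{i+2}=c_i .
\end{equation}

Choose piecewise linear homeomorphisms $a_i\to c_i$ that send $0$ to $0$.
The simple closed curves $c_{i+1}$ and $c_{i+2}$ meet once on $T_i$, and they cross there.
Cutting $T_i$ along them therefore gives a square, just as cutting $K_i$ along $a_{i+1}$ and $a_{i+2}$ does.
So the chosen maps extend to piecewise linear homeomorphisms $K_i\to T_i$, and these fit together to give $\alpha$.

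Suppose that $s,t\in K$ are close and $\alpha(s)=\alpha(t)$.
If they lie in a common torus $K_j$, then $s=t$.
If not, then we may assume that $s\in K_{i+1}$ and $t\in K_{i+2}$, and both points are close to $a_i$.
By \eqref{EQ:transverse}, their common image lies on $c_i$.
Since $\alpha$ is injective on each torus, both points lie on $a_i$, and hence in a common torus after all.
Thus $\alpha$ is locally injective.
\end{proof}

\begin{remark}
The tori $T_i$ also meet away from $\Gamma$.
This does no harm, as only local injectivity is needed.
\end{remark}

\subsection{The House with Two Rooms}\label{SEC:house}

Cutting a hole in a sphere of $L$ removes its homology class, but an immersed surface that arrives at the rim of the hole cannot turn back without folding.
Bing's house provides a place in which it can turn.

\begin{example}\label{EX:house}
Let $U=[1,2]\times[1,2]$ and $V=[3,4]\times[1,2]$.
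Take the union of
\begin{itemize}
\item the boundary of the box $[0,5]\times[0,3]\times[0,2]$;
\item the floor $[0,5]\times[0,3]\times\{1\}$;
\item the tunnels $\partial U\times[1,2]$ and $\partial V\times[0,1]$;
\item the walls $[0,1]\times\{1\}\times[1,2]$ and $[4,5]\times\{1\}\times[0,1]$,
\end{itemize}
and delete the four open squares that make up $\mathring U\times\{1,2\}$ and $\mathring V\times\{0,1\}$.
The resulting grid complex $H$ is the house with two rooms.
It is contractible; see \cite{Bi} or \cite[Chapter 0]{Ha}.

The link of $H$ at $(0,1,1)$ and at $(5,1,1)$ is a subdivided complete graph on four vertices.
At the other vertices on the outer boundary of the floor or on the two walls, it is a theta graph.
At all remaining vertices it is a circle.
\end{example}

\begin{prop}\label{PROP:sphere}
There is an immersion $q$ of the $2$-sphere onto $H$ such that the preimage of each open square consists of two open discs, each mapped homeomorphically onto it.
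\end{prop}
\begin{proof}
Take one square for each of the two sides of each square of $H$.
Around each edge of $H$, glue together the two sides that bound each complementary sector.
This gives a closed surface $\Sigma$, homeomorphic to the boundary of a regular neighbourhood of $H$ in $\R^3$, and an obvious map $q:\Sigma\to H$.
The regular neighbourhood is a compact contractible $3$-manifold, so $\Sigma$ is a sphere.

A vertex of $\Sigma$ is a vertex $w$ of $H$ together with a complementary region of the link of $w$ in a small sphere about $w$.
The link of this vertex in $\Sigma$ is mapped to the closed walk around the boundary of the region.
For a circle, a theta graph, or a complete graph on four vertices embedded in a sphere, every such walk is a simple closed curve.
Hence $q$ is injective near every vertex, and likewise near every point of an edge or a square.
\end{proof}

\subsection{Removing the Spheres}\label{SEC:spheres}

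Let $F_1=\{5\}\times[0,1]\times[0,1]$; this square lies both in $T_3$ and in $\partial B$.
Number the unit cubes of $B$ as $C_1,\ldots,C_m$, so that $F_1\subset C_1$ and so that each $C_j$ with $j>1$ shares a face $F_j$ with an earlier cube $C_{p(j)}$.
Then $F_1$ lies only in $C_1$, and for $j>1$ the square $F_j$ lies only in $C_j$ and $C_{p(j)}$.

For each $j$, place a small similar copy $H_j$ of $H$ in $\mathring C_j$, with its edges parallel to the axes.
Join it to $F_j$ by a thin rectangular box that meets $L$ only in one end $\tau_j\subset\mathring F_j$, and meets $H_j$ only in the opposite end $\tau_j'$, which lies in the interior of one square of $H_j$.
Choose all coordinates to be rational.
Let $G_j$ be the union of $H_j\setminus\mathring\tau_j'$ and the tube formed by the four remaining faces of the box.
Then $G_j\cap L=\partial\tau_j$, and the rest of $G_j$ lies in $\mathring C_j$.

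\begin{defn}\label{DEF:P}
Let
\[
L_0=L\setminus(\mathring\tau_1\cup\cdots\cup\mathring\tau_m),\qquad
P=L_0\cup G_1\cup\cdots\cup G_m .
\]
\end{defn}

Then $P$ is a grid complex of some mesh $1/r$, and $\Gamma\subset L_0\subset P$.

\begin{prop}\label{PROP:contractible}
The complex $P$ is contractible.
\end{prop}
\begin{proof}
Each cube $C_j$ deformation retracts onto $\partial C_j\setminus\mathring\tau_j$.
Starting from $B$, we can perform these retractions in the order $j=1,\ldots,m$, because $\tau_j$ lies in no cube later than $C_j$.
So $L_0$ is a deformation retract of $B$, and is contractible.

It follows that $P$ is homotopy equivalent to $P/L_0$, which is the wedge of the spaces $G_j/\partial\tau_j$.
Collapsing $\partial\tau_j$ turns the tube into a disc that fills the hole $\tau_j'$.
Thus each $G_j/\partial\tau_j$ is homeomorphic to the contractible complex $H$.
\end{proof}

\begin{thm}\label{THM:beta}
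There is an immersion $\beta:L\to P$ that is the identity on $L_0$ and satisfies $\beta(F_1)=P$.
\end{thm}
\begin{proof}
Apply Proposition \ref{PROP:sphere} to $H_j$, remove from the sphere the two open discs that lie over $\mathring\tau_j'$, and attach a copy of the tube to each of the two new boundary circles.
This gives an annulus $A_j$ and a surjective immersion $q_j:A_j\to G_j$.
Each boundary circle of $A_j$ is mapped homeomorphically onto $\partial\tau_j$, and the interior of $A_j$ is mapped into $\mathring C_j$.

By downward induction on $j$, let us construct immersions $\beta_j:\tau_j\to P$ such that
\begin{itemize}
\item[($*$)] $\beta_j$ is the identity on $\partial\tau_j$, and it sends the points of $\mathring\tau_j$ near $\partial\tau_j$ into $\mathring C_j$.
\end{itemize}
An immersion with property ($*$) remains an immersion when it is extended by the identity on $L_0$.
Indeed, near a point of $\partial\tau_j$ the extension is injective on each side, and the two sides have disjoint images because $\mathring C_j\cap L=\emptyset$.

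Suppose that $\beta_i$ has been defined for all $i>j$.
The disc $D_j=\partial C_j\setminus\mathring\tau_j$ consists of $\partial C_j\cap L_0$ and the squares $\tau_i$ with $p(i)=j$, and for these $i>j$.
So the identity and the maps $\beta_i$ together give an immersion $\delta_j:D_j\to P$.

Use $q_j$ to glue one boundary circle of $A_j$ to $\partial D_j=\partial\tau_j$.
The union $A_j\cup D_j$ is a disc, and $q_j\cup\delta_j$ is an immersion of it: near the gluing circle, $\delta_j$ is the identity on a subset of $L_0$, while the interior of $A_j$ goes into $\mathring C_j$.
Identify this disc with $\tau_j$ by a piecewise linear homeomorphism that agrees with $q_j$ on the other boundary circle of $A_j$.
Then $q_j\cup\delta_j$ becomes an immersion $\beta_j$ with property ($*$).

Let $\beta$ be the identity on $L_0$ and $\beta_j$ on $\tau_j$.
By ($*$) it is an immersion.
The set $\beta(\tau_j)$ contains $G_j$, the set $\partial C_j\cap L_0$, and every $\beta(\tau_i)$ with $p(i)=j$.
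Repeated application of $p$ takes every index to $1$, so $\beta(\tau_1)=P$.
\end{proof}

\section{The Substitution and Its Inverse Limit}\label{SEC:dynamics}

\subsection{The Substitution}

The composition $\gamma=\beta\circ\alpha:K\to P$ is an immersion, and it is onto because $F_1\subset T_3$.
Let us fix a multiple $k$ of $r$ as in Proposition \ref{PROP:principle}, and set
\[
g=\gamma\circ\pi_k:P\to P .
\]

Give $P$ the cell structure of mesh $1/r$.
Then $\pi_k$ sends every vertex to $0$, wraps every edge parallel to the $i$th axis $k/r$ times around $a_i$, and maps every square perpendicular to the $i$th axis onto $K_i$.
Since $\beta$ is the identity on $\Gamma$, the map $g$ sends every vertex to $0$ and wraps every edge parallel to the $i$th axis $k/r$ times around $c_i$.
In particular, $g$ is cellular, $g(0)=0$, and $g(\Gamma)=\Gamma$.
The next proof shows that $g$ acts as a substitution: it divides each square into tiles, each of which is mapped onto a whole square.

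\begin{thm}\label{THM:main}
The complex $P\subset\R^3$ is a contractible two-dimensional polyhedron, and $g:P\to P$ is piecewise linear, expanding, and topologically exact.
\end{thm}
\begin{proof}
By Propositions \ref{PROP:principle} and \ref{PROP:contractible}, only exactness remains to be proved.

Let $S$ be a square of $P$ and let $n\geq 1$.
Since $g$ preserves the $1$-skeleton, $g^{-n}(\mathring S)$ is an open subset of the union of the open squares, and so it is a surface without boundary.
The map $g^n:g^{-n}(\mathring S)\to\mathring S$ is proper and locally injective.
By invariance of domain it is a local homeomorphism, and hence a covering map.
Therefore each component of $g^{-n}(\mathring S)$ is mapped homeomorphically onto $\mathring S$.
Let us call these components, for all $S$, the \emph{tiles of level $n$}.

The inverse of $g^n$ on such a tile is defined on the convex set $\mathring S$, and is locally Lipschitz with constant $2^{-n}$.
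So the tile has diameter at most $2^{-n}\diam S$.
The tiles of level $n$ have dense union in $P$, because a locally injective map cannot send a disc into a graph.
It follows that every non-empty open set $W\subset P$ contains the closure of a tile of some level $n$, and then $g^n(W)$ contains a square $S$.

For some $i$ we have $g(S)=\beta(T_i)\supset T_i\cap L_0$.
This set contains squares perpendicular to each of the three axes, so $\pi_k(g(S))=K$.
Hence $g^2(S)=\gamma(K)=P$, and $g^{n+2}(W)=P$.
\end{proof}

\begin{cor}\label{COR:cell-like}
The space $X=\varprojlim(P,g)$ is a two-dimensional continuum of trivial shape, and $\hat g$ is a mixing expansive homeomorphism of it.
Consequently, the least dimension of a continuum of trivial shape that admits an expansive homeomorphism is two.
\end{cor}
\begin{proof}
The shape of $X$ and the properties of $\hat g$ are given by Propositions \ref{PROP:shape} and \ref{PROP:extension}.
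Since $g$ is onto, every open square is the homeomorphic image of a tile of level $1$, and that tile lies in an open square.
Composing such inverse branches embeds an open square in $X$.
Thus $\dim X=2$.

A one-dimensional continuum of trivial shape is tree-like \cite{CC}, and so has no expansive homeomorphism \cite{Mo}.
\end{proof}

\begin{remark}
The complex $P$ is not being used as a branched manifold in the sense of \cite{Wi}.
A surface that reaches an edge may leave it along any other adjacent square, and the sphere in Proposition \ref{PROP:sphere} uses all three pairs of squares at each triple edge.
This freedom is essential.
For an expanding attractor of a diffeomorphism, either the unstable bundle is non-orientable, which gives a non-zero class in the first \v Cech cohomology modulo $2$, or the real \v Cech homology is non-zero in the top dimension \cite{SW}.
Such an attractor never has trivial shape.
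\end{remark}

\subsection{Other Dimensions}

Once dimension two is settled, products give the complete list of dimensions for polyhedra.

\begin{cor}\label{COR:dimensions}
Let $d\geq 1$.
A contractible polyhedron of dimension $d$ with a positively expansive map exists if and only if $d\geq 2$, and in that case the map can be chosen to be onto.
\end{cor}
\begin{proof}
The polyhedron
\[
P'=(P\times\Gamma)\cup(\{0\}\times P)
\]
has dimension three, and $g\times g$ maps it onto itself.
It is contractible, because a deformation retraction of the first factor onto $0$ retracts it onto $\{0\}\times P$.
The products $P^j$ and $P'\times P^j$ now cover every dimension $d\geq 2$.

Suppose that $h$ is a positively expansive map of a finite tree $T$ with more than one point.
Then $h$ is locally injective, and hence injective, since a locally injective path in a tree is an arc.
So $h$ restricts to a positively expansive homeomorphism of the compact connected set $\bigcap_n h^n(T)$.
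This set is finite by \cite{CK}, so it is a point, and $\diam h^n(T)\to 0$.
But then sufficiently close points of $T$ remain close under all iterates, which is a contradiction.
\end{proof}

\subsection{Other Shapes}

The complex $P$ can also be used to expand the edges of another complex without changing its homotopy type.
Let us begin with a single edge.

\begin{example}\label{EX:dumbbell}
Let $P_0$ and $P_1$ be copies of $P$, and form $\Theta$ by attaching the endpoint $j$ of the interval $b=[0,1]$ to the origin of $P_j$, for $j=0,1$.
Distances between points in different pieces are measured through the attaching points.
Let $w_j$ be the loop $c_1c_2c_1^{-1}c_2^{-1}$ in $P_j$.
Define $\psi:\Theta\to\Theta$ to be $g$ on $P_0$ and $P_1$, and let it send $b$, at constant speed, along the path
\[
b\,w_1\,b^{-1}\,w_0\,b .
\]
This path never backtracks, its corners inside $P_0$ and $P_1$ are right angles, and its length is greater than $3>2\sqrt2$.
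Near each attaching point, $\psi$ sends $b$ into $b$ and $P_j$ into $P_j$.
It follows that $\psi$ is expanding.
It is also cellular and onto.
\end{example}

Let $\rho:\Theta\to b$ be the retraction that collapses $P_0$ and $P_1$, and let us write $f_\#$ for the cellular chain map of a cellular map $f$.

\begin{prop}\label{PROP:chains}
We have $\psi^2_\#=\rho_\#$.
\end{prop}
\begin{proof}
Both maps send every vertex of $P_j$ to the attaching point.
Both fix the chain $b$, because the loops $w_j$ are zero as chains.

An edge of $P_j$ pointing in the positive direction of the $i$th axis is sent by $\psi_\#$ to $(k/r)c_i$.
The closed path $c_i$ has equally many edges in the two directions of each axis, so $\psi_\#c_i=0$.
Thus $\psi^2_\#$ vanishes on the edges of $P_j$.
It therefore sends each square of $P_j$ to a $2$-cycle in $P_j$, and this cycle is zero since $P_j$ is contractible and two-dimensional.
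\end{proof}

The following construction is a variant of the polyhedral product; see \cite{BP} for this and for the cubical subdivision that it uses.

\begin{thm}\label{THM:shapes}
Let $d\geq 2$, and let $Q$ be a connected polyhedron of dimension at most $d$.
\begin{enumerate}
\item $Q$ is homotopy equivalent to a polyhedron with a surjective expanding map that is homotopic to the identity.
\item $Q$ has the shape of a continuum of dimension at most $d$ that admits an expansive homeomorphism.
\end{enumerate}
\end{thm}
\begin{proof}
Triangulate $Q$ with vertex set $\{1,\ldots,n\}$.
Radial projection identifies $Q$ with the set of $x\in[0,1]^n$ for which $\max_i x_i=1$ and $\{i:x_i\neq0\}$ is a simplex.
So we may assume that $Q$ is a union of faces of $[0,1]^n=b^n\subset\Theta^n$.

Let $\Psi=\psi\times\cdots\times\psi$ and $R=\rho\times\cdots\times\rho$.
For a face $\sigma$ of $Q$, the set $Z_\sigma=R^{-1}(\sigma)$ is a product in which every factor is $P_0$, $P_1$ or $\Theta$.
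It is a contractible subcomplex of $\Theta^n$, and $\Psi(Z_\sigma)=Z_\sigma$.
Hence $\Psi$ restricts to a surjective expanding map of
\[
Z=R^{-1}(Q)=\bigcup_\sigma Z_\sigma .
\]
Contracting $P_0$ and $P_1$ to their attaching points in every factor shows that $R:Z\to Q$ is a deformation retraction.
For each $l\geq1$, the map $R\Psi^l|_Q$ sends every face of $Q$ into itself, so it is homotopic to $\id_Q$ by a straight-line homotopy.
Taking $l=1$ proves (1).

For (2), let $Y$ and $Y_\sigma$ be the $d$-skeleta of $Z$ and $Z_\sigma$.
Then $Y$ is connected, contains $Q$, and is invariant under $\Psi$.
Each $Y_\sigma$ is $(d-1)$-connected.
As $d\geq2$, the Hurewicz theorem identifies $\pi_d(Y_\sigma)$ with the group of cellular $d$-cycles of $Y_\sigma$.
By Proposition \ref{PROP:chains} we have $\Psi^2_\#=R_\#$, and $R_\#$ sends such a cycle to a $d$-cycle in the cube $\sigma$.
That cycle is zero, because $\dim\sigma\leq d$.
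So $\Psi^2$ induces the zero map on $\pi_d(Y_\sigma)$.

For a cell $e$ of $Y$, let $\sigma(e)$ be the smallest face with $e\subset Z_{\sigma(e)}$.
Both $\id_Y$ and $R$ send $e$ into $Y_{\sigma(e)}$, and $\sigma(e')\subset\sigma(e)$ whenever $e'$ lies in the boundary of $e$.
Since the $Y_\sigma$ are $(d-1)$-connected, we can construct, cell by cell, a homotopy from $\id_Y$ to $R$ on the $(d-1)$-skeleton that keeps each cell $e$ in $Y_{\sigma(e)}$.
The obstruction to extending it over a $d$-cell $e$ lies in $\pi_d(Y_{\sigma(e)})$, and so it vanishes after composition with $\Psi^2$.
Therefore
\[
\Psi^2|_Y\simeq\Psi^2\circ R|_Y\quad\text{as maps }Y\to Y .
\]

Set $u=\Psi^2|_Q$ and $v=R|_Y$.
We have shown that $vu\simeq\id_Q$ and $uv\simeq\Psi^2|_Y$.
By Proposition \ref{PROP:shape}, the space $\varprojlim(Y,\Psi)$ has the shape of $Q$.
It is connected and has dimension at most $d$.
It has more than one point, since $Y$ contains an invariant copy of $(P,g)$ at each vertex of $Q$.
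Finally, $\hat\Psi$ is expansive by Proposition \ref{PROP:extension}.
\end{proof}

\begin{remark}
Part (2) is false for $d=1$, by Corollary \ref{COR:cell-like}.
We make no claim that the continua constructed here are locally connected.
In particular, these arguments do not decide whether a two-dimensional absolute retract can admit an expansive \emph{homeomorphism}.
\end{remark}

\end{document}
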